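# Entanglement between chiral and deconfinement transitions at arbitrarily strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-flavor nonlocal Polyakov-loop extended Nambu–Jona-Lasinio (PNJL) model is solved analytically at large magnetic field in the mean field approximation. The coincidence of its chiral and deconfinement temperatures has so far been observed numerically, in a bounded range of fields. We prove that it is exact for all sufficiently strong fields in two cases. If the Landau-level momentum is inserted in the distribution function, both order parameters jump at one first-order transition. If the interaction is gauged with Wilson lines, the transition in the chiral limit is of second order, its temperature falls to zero, and the slope of the Polyakov loop peaks exactly there. Both critical temperatures are obtained with their prefactors. We also prove that a nonzero current mass eventually separates the two crossovers in the Wilson-line model.

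---

A magnetic field can be varied in lattice QCD (LQCD) without a sign problem, so it provides a sharp test of effective models. At physical quark masses, the chiral and deconfinement temperatures decrease together as the field grows [1]. The crossover was predicted to become first order at large field [2], and evidence for this was found between $eB=4$ and $9\ \mathrm{GeV}^2$ [3].

In local models the field tends to split the two transitions [4], unless an extra vertex is added [5]. In Ref. [6], Kashiwa found that the nonlocal PNJL model of Ref. [7] needs no such vertex. The peaks of the temperature derivatives of the two order parameters, $T_\chi$ and $T_d$, agreed within 1 MeV at $eB/m_\pi^2=0$, $10$ and $15$, and the transition became first order above $eB\simeq 11m_\pi^2$. In Refs. [8,9], the nonlocal currents were gauged with Wilson lines, which gives a decreasing $T_\chi$. There, $T_\chi\simeq T_d$ was found up to $1\ \mathrm{GeV}^2$ [9,10], and the model was recently studied up to $2.51\ \mathrm{GeV}^2$ [11]. All these results are numerical, and they leave open whether the coincidence is exact and whether it survives as the field grows.

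In this study, we answer both questions at large $eB$ for both versions of the model. We treat whole classes of distribution functions and minimize globally over the chiral field and the SU(3) Polyakov loop.

Several ideas that we use are known. Dimensional reduction in the lowest Landau level (LLL) is due to Ref. [12], and the role of the interaction range in limiting the quark mass was stressed in Ref. [13]. A confining background reduces the effective quark temperature by the number of colors [14] and can lock the transitions [14,15]. The LLL gives a center-breaking term linear in $eB$ [16]. A rapid change of the Polyakov loop may reflect only chiral restoration [17].

The model is defined by

$$
\mathcal L=\bar q(i\gamma_\nu D^\nu-m_0)q+G_s\,j_aj_a-\mathcal U ,\tag{1}
$$

where $j_a$ are the scalar and pseudoscalar currents, smeared with a distribution function whose Fourier transform is $\mathcal C(p^2)$. We take $\mathcal C$ positive, continuous and nonincreasing, with $\mathcal C(0)=1$ and $\int_0^\infty v\,\mathcal C(v)^2dv<\infty$. It follows that $v\,\mathcal C(v)\to0$ at large $v$. The chemical potential is zero.

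The Polyakov loop is $\Phi=\frac13\sum_ie^{i\phi_i}$, with $\phi_i\in[-\pi,\pi]$ and $\sum_i\phi_i\in\{0,\pm2\pi\}$. Its potential is that of Refs. [6,7],

$$
\mathcal U=-\frac{T^4}{2}\sum_{l=0}^3a_l\Big(\frac{T_0}{T}\Big)^l|\Phi|^2+a_4TT_0^3\ln H,\qquad
H=\frac1{27}\prod_{i<j}|e^{i\phi_i}-e^{i\phi_j}|^2\le1,\tag{2}
$$

with $(a_0,\dots,a_4)=(3.51,-2.56,15.2,-0.62,-1.68)$.

We write $S=-2G_s\sigma$ for the uniform chiral field, and set $B_u=2eB/3$ and $B_d=eB/3$. The momenta are $\omega_{n,i}=[(2n+1)\pi+\phi_i]T$, $p^2=\omega_{n,i}^2+p_z^2$ and $P_k^2=p^2+2kB_f$. With $\int_p=T\sum_{i,n}\int dp_z/2\pi$, the thermodynamic potential is [9]

$$
\Omega=\frac{S^2}{4G_s}+\mathcal U+\Omega_0-\sum_f\frac{B_f}{2\pi}\int_p\Big[\ln\frac{p^2+M_0^2}{p^2+m_0^2}+\sum_{k\ge1}\ln\frac{\Delta_k}{(P_k^2+m_0^2)^2}\Big],\tag{3}
$$

$$
\Delta_k=(P_k^2+M_kM_k')^2+p^2(M_k-M_k')^2\le(P_k^2+M_k^2)(P_k^2+M_k'^2).\tag{4}
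$$

The free part is

$$
\Omega_0=-2T\sum_{f,k,i}(2-\delta_{k0})\frac{B_f}{2\pi}\int\frac{dp_z}{2\pi}\ln\big|1+e^{-\varepsilon_k/T+i\phi_i}\big|,\tag{5}
$$

where $\varepsilon_k^2=p_z^2+2kB_f+m_0^2$. For $m_0=0$, its LLL term equals $\frac{eBT^2}{2\pi}\big(\sum_i\frac{\phi_i^2}{2\pi}-\frac\pi2\big)$.

The two versions differ only in their masses. The replacement used in Ref. [6], which we call the R model, is

$$
M_k=M_k'=m_0+S\,\mathcal C(P_k^2).\tag{6}
$$

The Wilson-line version [8,9], which we call the W model, has $M_k=m_0+Sg_k$ and $M'_k=m_0+Sg_{k-1}$. In terms of Laguerre polynomials,

$$
g_k(p^2)=\frac{(-1)^k}{B_f}\int_0^\infty dv\,\mathcal C(p^2+v)\,e^{-v/B_f}L_k(2v/B_f).\tag{7}
$$

As in Refs. [6,9], $T_\chi$ and $T_d$ are the peak positions of $|d\sigma/dT|$ and $d\Phi/dT$, a jump counting as an infinite peak. Dimensionful quantities are in units of GeV. The letter $K$ denotes positive constants independent of $B$, and $o(1)$ refers to $eB\to\infty$.

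First, we solve the R model. We assume a power tail up to slowly varying factors: $\mathcal C(yv)/\mathcal C(v)\to y^{-a}$ as $v\to\infty$, with $a\ge1$. We set $\nu=2a+1$. The tail $\alpha_s(p^2)/p^2$ of Ref. [6] has $\nu=3$.

For $m_0>0$, Eq. (3) is finite only if $\int\mathcal C\,dv<\infty$, which that tail violates by a double logarithm. In such a case we keep an arbitrary fixed number of Landau levels. In every other case all levels are kept.

**Result 1.** *In the R model, a jump of $\sigma$ at any field is accompanied by a jump of $\Phi$. For every $m_0\ge0$ and all sufficiently large $eB$, such a jump occurs at a temperature $T_\chi=T_d=T_c$ obeying*

$$
\mathcal C(T_c^2)^2=\frac{\pi\,[1+o(1)]}{2\kappa_cG_seB},\qquad
0\le\kappa_c-\frac{\pi}{2\nu-1}\Big[\frac{2\nu-1}{\pi\nu\sin(\pi/2\nu)}\Big]^{2\nu}<0.0014 .\tag{8}
$$

*As $eB\to\infty$, the jump of $\Phi$ is from $-1/3$ to $1$, and $\sigma(T_c^+)/\sigma(T_c^-)\to0$.*

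For the distribution function of Ref. [6], this gives $\kappa_c=0.897\pm0.001$ and $T_c\propto(eB)^{1/4}(\ln eB)^{-1/2}$.

To prove the first statement, note that $\Omega(-S)\ge\Omega(S)$ for $S\ge0$, so we may take $S\ge0$. Then

$$
\frac1S\frac{\partial\Omega}{\partial S}=\frac1{2G_s}-\sum_{f,k}(2-\delta_{k0})\frac{B_f}{\pi}\int_p\frac{\mathcal C\,(\mathcal C+m_0/S)}{P_k^2+M_k^2}
$$

is strictly increasing in $S$. The minimizing $S$ is therefore unique at given $\phi_i$. Since $\Phi$ fixes the $\phi_i$ up to permutations, coexisting minima with different $S$ have different $\Phi$. A general thermodynamic argument for simultaneous discontinuities is given in Ref. [18].

To show that a jump does occur, we introduce

$$
x=\frac{S\,\mathcal C(T^2)}{T},\qquad\kappa=\frac{\pi}{2G_seB\,\mathcal C(T^2)^2},
$$

and keep $\kappa$ in a bounded interval starting at $1/5$. Then $T\to\infty$ and $T^2/eB\to0$. We claim that the global minima of $2\pi\Omega/(eBT^2)+\pi/2$ approach those of

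$$
F=\kappa x^2+\sum_if(\delta_i),\qquad f(\delta)=\frac{(\pi-\delta)^2}{2\pi}-\sum_nJ(|\delta+2\pi n|),\tag{9}
$$

where $\delta_i=\pi-|\phi_i|$ and

$$
J(\omega)=\int\frac{dq_z}{2\pi}\ln\Big[1+\frac{x^2}{(q_z^2+\omega^2)^\nu}\Big].
$$

With $q=|p|/T$, the LLL integrand converges pointwise to that of $J$. Potter's bound for regularly varying functions [19] gives $\mathcal C(T^2q^2)/\mathcal C(T^2)\le K\max(q^{-1},q^{-\nu})$. The integrand is thus dominated by $\ln[1+K(1+x^2)\max(q^{-3},q^{-2\nu-2})]$. The sum-integral of this bound converges uniformly in $\phi_i$ and grows more slowly than $x^2$.

For $k\ge1$ we use $\ln(1+y)\le y$ and compare the sum with an integral, which is allowed because $T^2\ll eB$. These levels contribute at most $K\int d^4P\,(S^2\mathcal C^2+m_0S\mathcal C)/P^2$, taken over the retained momenta with $P^2>2B_d/3$. After rescaling this is $o(1)(1+x^2)$.

The free part $\Omega_0$ reduces to its massless LLL term, and the $|\Phi|^2$ term of $\mathcal U$ is $O(T^2/eB)$. The $\ln H$ term is nonnegative and tends to zero on the dense set $H>0$. Since $F$ is continuous, the claim follows.

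We now minimize $F$. The substitution $q_z=\omega\tan\vartheta$ gives

$$
-J'(\omega)=\frac\nu\pi\int_{-\pi/2}^{\pi/2}\frac{x^2\,d\vartheta}{x^2+(\omega/\cos\vartheta)^{2\nu}},
$$

so $J$ is decreasing and convex. Also $J(0)=J_0\equiv x^{1/\nu}/\sin(\pi/2\nu)$, and $J(\omega)\le3x^2/(16\omega^5)$ for $\omega\ge1$. The part $\tilde J(\delta)$ of the sum in Eq. (9) with $n\neq0$ is therefore convex, and

$$
J(\pi/2)+\tilde J(\delta)\le\frac{3\,[32+\zeta(5)]}{16\pi^5}\,x^2<\frac{x^2}{48}.
$$

Convexity of $J$ and the inequality $(\pi-\delta)^2/2\pi\ge\pi/2-\delta$ now give

$$
f(\delta)\ge\Big(1-\frac{2\delta}\pi\Big)_+\Big(\frac\pi2-J_0\Big)-\frac{x^2}{48},\tag{10}
$$

where $(y)_+=\max(y,0)$.

The SU(3) constraint reads $\sum_i\pm\delta_i\equiv\pi\pmod{2\pi}$, so $\sum_i\delta_i\ge\pi$. This implies $\sum_i(1-2\delta_i/\pi)_+\le2$, and hence $F\ge(\kappa-\frac1{16})x^2-(2J_0-\pi)_+$. A global minimum has $F\le0$. If it has $x>0$ and $\kappa\ge1/5$, then

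$$
J_0\ge\frac\pi2+\frac{x^2}{15},\qquad f(0)\le-\frac{x^2}{15}<f(\pi).\tag{11}
$$

For such $x$, the function $f$ lies strictly above its chord on $(0,\pi)$. Indeed, the quadratic term lies below its own chord by $\delta(\pi-\delta)/2\pi\le\frac12\min(\delta,\pi-\delta)$. The term $-\tilde J$ lies above its chord. The excess of $-J$ over its chord is concave, and at the midpoint it is at least $J_0/2-J(\pi/2)>\pi/4$. This excess is therefore larger than $\frac12\min(\delta,\pi-\delta)$.

Using $\sum_i\delta_i\ge\pi$ again, we find $\sum_if(\delta_i)\ge2f(0)+f(\pi)$. Equality holds only for $(\delta_i)=(0,0,\pi)$ and its permutations, that is, for $\Phi=-1/3$.

In this background $F=\kappa x^2+\pi-\mathcal J(x^2)$, where $\mathcal J$ is strictly concave and

$$
0\le\mathcal J-2J_0\le\frac{99\,\zeta(5)}{256\,\pi^5}\,x^2<0.0014\,x^2 .
$$

We define $\kappa_c=\max_x(\mathcal J-\pi)/x^2$. Maximizing $(2J_0-\pi)/x^2$ gives the bounds in Eq. (8), and $\sin y\le y$ shows that $\kappa_c\ge2/\pi>1/5$.

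For $1/5\le\kappa<\kappa_c$, the only global minimum has $\Phi=-1/3$, with $x$ bounded away from zero by Eq. (11). For $\kappa>\kappa_c$ it has $x=0$ and $\Phi=1$. At $\kappa_c$ there are just these two. At large finite $eB$, every global minimum therefore lies close to one of two separated branches. By continuity of $\Omega$, both kinds coexist at the highest temperature at which the first kind occurs. This proves Result 1.

Next, we solve the W model in the chiral limit. We assume $|\mathcal C^{(j)}(v)|\le K(1+v)^{-1-j}$ for $j\le3$. This covers the Gaussian and Lorentzian functions of Ref. [9], and the function of Ref. [6] once its matching point is smoothed. For each flavor we define $h_f(v)=g_0(v)/g_0(0)$ and

$$
\lambda_f=\frac{3G_sB_f\,g_0(0)^2}{\pi^2},\qquad\ln\Lambda_f^2=\int_0^\infty\frac{dv}v\Big[h_f(v)^2-\frac1{1+v}\Big].
$$

With Euler's constant $\gamma_E$, we set

$$
T_*=\frac{3e^{\gamma_E}}\pi\exp\frac{\lambda_u\ln\Lambda_u+\lambda_d\ln\Lambda_d-1}{\lambda_u+\lambda_d}.\tag{12}
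$$

**Result 2.** *Let $m_0=0$, and consider $\theta_0T_*\le T\le T_{\max}$ for any fixed $\theta_0\in(0,1)$ and $T_{\max}$. For all sufficiently large $eB$, the order parameters of the W model are continuous in this range. There is a single, second-order chiral transition, and*

$$
T_d=T_\chi\ \text{ exactly},\qquad T_\chi=T_*[1+o(1)]\to0 .\tag{13}
$$

*The ratio of the slopes $d\Phi/dT$ just below and just above $T_\chi$ tends to $1+\rho/2\simeq1.46$, independently of $\mathcal C$ and $G_s$, where*

$$
\rho=\frac{8}{7\zeta(3)}\Big(1-\frac1{5^2}+\frac1{7^2}-\frac1{11^2}+\cdots\Big)\simeq0.9285 .
$$

For $\mathcal C=e^{-p^2/\Lambda^2}$ one has $g_0=e^{-p^2/\Lambda^2}/(1+B_f/\Lambda^2)$. Equation (13) then becomes an explicit law of inverse magnetic catalysis,

$$
T_d=T_\chi=\frac{3e^{\gamma_E/2}}{\sqrt2\,\pi}\,\Lambda\exp\Big[-\frac{2\pi^2}{27G_s\Lambda^2}\Big(\frac{eB}{\Lambda^2}+5\Big)\Big]\,[1+o(1)].\tag{14}
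$$

The proof has five steps.

(a) We begin with the form factors. The quantity $B_fg_0(0)=\int\mathcal C(v)e^{-v/B_f}dv$ lies between a positive constant and $K\ln eB$. Its $u$ and $d$ values differ by $o(1)$, because $v\,\mathcal C\to0$. Hence the ratio of the $d$ and $u$ masses in the LLL tends to 2.

Equation (7) also gives $|h_f^{(j)}|\le K(1+v)^{-j}\min[1,eB/(1+v)]$, so that $\Lambda_f^2\le KeB$. Thus $T_*$ vanishes faster than any power of $1/eB$. Parseval's identity for the Laguerre functions reads

$$
2B_f\sum_{k\ge0}g_k(p^2)^2=Q(p^2)\equiv\int_{p^2}^\infty\mathcal C(v)^2dv ,\tag{15}
$$

and the same identity relates the derivatives of $g_k$ and $\mathcal C$. By assumption, $Q$ is integrable over $d^2p$.

(b) We turn to the symmetric state. With $t=eBT/(\pi^2T_0^3)$, and up to terms independent of the fields,

$$
\frac{\Omega(0,\phi)}{TT_0^3}=V+\frac t4\sum_i\phi_i^2+r,\qquad
V=\sum_{i<j}\Big[\frac{|a_3|}9\cos(\phi_i-\phi_j)-|a_4|\ln\sin^2\frac{\phi_i-\phi_j}2\Big].\tag{16}
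$$

The remainder $r$ contains the terms with $a_0,a_1,a_2$ and the exponentially small higher levels. It is $o(t)$, and $\partial_tr=o(1)$. The same holds for its $\phi$ derivatives.

If $\sum_i\phi_i=\pm2\pi$, a center rotation leaves $V$ unchanged and lowers $\sum_i\phi_i^2$ by at least $4\pi^2/3$. We may therefore take $\sum_i\phi_i=0$ with ordered angles. There $V$ is strictly convex, since $|a_4|/2>|a_3|/9$. The minimum is unique, and by charge conjugation it has the form $(\varphi,0,-\varphi)$. Along this line,

$$
-V'(\varphi)=2|a_4|\Big(\cot\frac\varphi2+\cot\varphi\Big)+\frac23|a_3|\,\Phi\sin\varphi=t\varphi+r' ,\tag{17}
$$

so $\varphi<2\pi/3$. Moreover,

$$
V''\ge|a_4|\Big[\frac1{\sin^2(\varphi/2)}+\frac2{\sin^2\varphi}\Big]-\frac23|a_3|\ge(2+\sqrt3)|a_4|-\frac23|a_3|>5.85 .
$$

Differentiating Eq. (17), we find throughout the symmetric phase

$$
\frac{d\Phi}{dt}=\frac23\,\frac{[\varphi+o(1)]\sin\varphi}{V''+t+r''}<0.24 .\tag{18}
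$$

(c) We now locate the global minimum. Let $M_f=|S|g_0(0)$ for flavor $f$, let $M=M_u$, and let $\mu=\min[1,\max(M,T)]$. By Eqs. (4) and (15), the higher levels lower $\Omega$ by at most $KS^2/eB$, which is at most $KeBM^2$.

For one color, order the frequencies by modulus. The $j$th one, $j=0,1,\dots$, is at least $j\pi T$. In the LLL sum-integral the first two contribute at most $TM_f$ each. The others contribute at most

$$
\int_{|p|>\pi T}\frac{d^2p}{(2\pi)^2}\ln\Big(1+\frac{M_f^2h_f^2}{p^2}\Big)\le\frac{M_f^2}{2\pi}\Big(\ln\frac{\Lambda_f}\mu+K\Big).
$$

Eliminating $G_s$ with Eq. (12), we obtain

$$
\Omega(S,\phi)-\Omega(0,\phi)\ge c\,eB\,M\Big[M\Big(\ln\frac\mu{T_*}-K\Big)-KT\Big],\tag{19}
$$

where $c$ tends to a positive constant. If all $|\phi_i|\le5\pi/6$, the first two frequencies contribute only $O(M^2)$, and the term $KT$ can be dropped.

At a global minimum, the left side of Eq. (19) is not positive. Hence $M/T$ is bounded on the whole temperature range. For $T\ge\theta_1T_*$ with $\theta_1$ a large constant, $M/T$ is small, and the gain from $S$ is a small multiple of $eBT^2$. By the strong convexity of Eq. (16), $\phi$ is then close to the minimum found in (b), so that $|\phi_i|\le5\pi/6$. Equation (19) without the term $KT$ now forces $S=0$.

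In the remaining range, $\theta=T/T_*\in[\theta_0,\theta_1]$, we have $t\to0$. The potential $V$ dominates, and $\phi$ tends to $\phi^c=(2\pi/3,0,-2\pi/3)$, where $\Phi=0$.

(d) In this range we put $M^2=w(\pi T/3)^2$ and $\hat\omega=\omega_{n,i}/T$. For bounded $w$ and $\phi$ near $\phi^c$, we claim that

$$
\frac\Omega{TT_0^3}=V+\frac{\pi t}2\,[\mathcal F+o(1)],\tag{20}
$$

$$
\mathcal F=\sum_i\frac{\phi_i^2}{2\pi}+\sum_f\frac{B_f}{eB}\Big\{z_f^2\Big[\frac{3\ln\theta}{2\pi}+\Psi(\phi)-\Psi(\phi^c)\Big]-\sum_{i,n}\Big[\sqrt{\hat\omega^2+z_f^2}-|\hat\omega|-\frac{z_f^2}{2|\hat\omega|}\Big]\Big\}.
$$

Here $z_u^2=\pi^2w/9$, $z_d=2z_u$ and $\Psi=\frac1{4\pi}\sum_{i,\pm}\psi(\frac12\pm\frac{\phi_i}{2\pi})$, with $\psi$ the digamma function. The $(w,\phi)$ gradient of the error also tends to zero, together with two further derivatives in $(w,\phi,\theta)$.

To see this, split each logarithm in Eq. (3) into its term linear in $S^2$ and a rest. The rescaled LLL rest and its derivatives are $O(T^4/|p|^4)$ by (a). Dominated convergence lets us set $h_f=1$ there, which gives the last sum in $\mathcal F$. By Eq. (15), the rest from the higher levels is $O(T^2)$ times a power of $eB$ after rescaling, and so it vanishes.

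In the linear LLL term, we separate $1/[p^2(1+p^2)]$ from $h_f^2/p^2$. Up to terms exponentially small in $1/T$,

$$
\int_p\frac1{p^2(1+p^2)}=\frac3{2\pi}\ln\frac{3e^{\gamma_E}}{\pi T}-\Psi(\phi)+\Psi(\phi^c).
$$

Each remaining linear term, including the sum over higher levels, is the sum-integral of a function $\ell(p^2)$. For $j\le3$, $v^j|\ell^{(j)}(v)|$ is bounded by $(1+v)^{-2}$ times a power of $eB$. On such Riemann sums, $\partial_\phi$ acts as $T\partial_\omega$, and $T\partial_T$ acts as the total derivative $\partial_\omega\omega$. The sums therefore equal their $T=0$ integrals, with errors that are $O(T)$ times a power of $eB$, also after the required differentiations.

For the LLL, the $T=0$ integral is $(3/2\pi)\ln\Lambda_f$. For the higher levels, its contribution to the bracket in Eq. (20) is bounded by

$$
K\sum_fB_f\int d^2p\sum_{k\ge0}\frac{g_k^2}{\max(k,1)} .
$$

This tends to zero by dominated convergence. Each $B_fg_k^2$ is $O(\ln^2eB/eB)$, because $|e^{-y/2}L_k(y)|\le1$, and the terms with $k>k_0$ sum to at most $Q/2k_0$. This establishes Eq. (20).

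We have $\partial_w^2\mathcal F>0$, the Hessian of $V$ is positive, and $t\to0$. Hence $\Omega$ is jointly strictly convex in $(w,\phi)$ in this region. Its minimum is unique, continuous in $T$, and of the form $(\varphi,0,-\varphi)$ with $\varphi-2\pi/3=O(t)$.

At $\phi^c$ the frequencies are $\hat\omega=\pm\pi j/3$, with $j$ positive and odd. Let $\eta_j=1,0,-1$ for $j\equiv1,3,5\pmod 6$, and define

$$
E(w)=2\sum_j\Big(\frac1j-\frac1{\sqrt{j^2+w}}\Big),
$$

$$
A(w)=\frac23-\sum_j\eta_j\Big(1-\frac j{\sqrt{j^2+w}}\Big)=\frac{\sqrt3}\pi\int_0^\infty\frac{dq}{2\cosh\sqrt{q^2+\pi^2w/9}-1}.
$$

The two forms of $A$ are the Matsubara and thermal expressions for the same $\varphi$ derivative. The second shows that $A$ is decreasing. For $w>0$, the stationarity conditions become

$$
\ln\theta=-\frac{E(w)+2E(4w)}3+o(1),\qquad
\Phi=\frac{\pi t}{\sqrt3\,V_2}\Big[\frac{2A(w)+A(4w)}3+o(1)\Big],\tag{21}
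$$

where $V_2=V''(2\pi/3)=4|a_4|+|a_3|/3$.

By the implicit function theorem, $w$ vanishes linearly at a single temperature $T_\chi=T_*[1+o(1)]$. Thus $|\sigma|\propto\sqrt{T_\chi-T}$, and $|d\sigma/dT|$ diverges there. Below $T_\chi$,

$$
\frac{d\Phi}{dt}=\frac{\pi\,[D(w)+o(1)]}{\sqrt3\,V_2},\qquad
D=\frac{2A(w)+A(4w)}3+\frac{N(w)+2N(4w)}{E'(w)+8E'(4w)},\tag{22}
$$

where $N=-2A'=\sum_j\eta_j\,j\,(j^2+w)^{-3/2}$ and $N(0)/E'(0)=\rho$. The error in Eq. (22) tends to zero together with its first derivative.

(e) It remains to show that $D$ is largest at $w=0$. We first prove $N\le\rho E'$. Put $s_j=[(1+w)/(j^2+w)]^{3/2}$ and $X=\sum_{j\ge3}s_j$, which increases with $w$. Then

$$
\frac N{E'}=\frac{1-\sum_{l\ge1}\big[(6l-1)s_{6l-1}-(6l+1)s_{6l+1}\big]}{1+X}.
$$

For $w\le9$, the quantity $j\,ds_j/dw\propto j(j^2-1)(j^2+w)^{-5/2}$ decreases with $j$ for $j\ge5$, since its logarithmic slope is at most $1+\frac{25}{12}-\frac{125}{34}<0$. The numerator therefore decreases with $w$, and $N/E'\le\rho$. For $w\ge9$, the numerator is at most $1+2\sum_ls_{6l+1}\le1+2X/3$, while $X\ge(5/9)^{3/2}$. This gives $N/E'<0.91<\rho$.

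Now let $y=E'(4w)/E'(w)$. A termwise comparison gives $y\ge[(1+w)/(1+4w)]^{3/2}$. Hence $y>1/8$. Also $y\ge(1-w/2)/(1+4w)$, because $(1+w)^3\ge(1+4w)(1-w/2)^2$. The second term of $D$ is therefore at most

$$
\rho\,\frac{1+2y}{1+8y}=\frac\rho3+\frac{2\rho}3\,\frac{1-y}{1+8y}\le\frac\rho3+0.31\min(w,1).
$$

The alternating series for $A$ gives $A(0)-A(w)\ge1-(1+w)^{-1/2}-w/50$. This bound is concave and $A$ is decreasing. Evaluating the bound at $w=1$ and $4$, we find that the first term of $D$ is at most $\frac23-0.33\min(w,1)$. Altogether,

$$
D(w)\le D(0)-0.02\min(w,1),\qquad D(0)=\frac{2+\rho}3 .\tag{23}
$$

In particular $D'(0)<0$. Since Eq. (22) converges with its first derivative, the maximum stays at $w=0$ for large finite $eB$. Its value tends to $\pi D(0)/(\sqrt3V_2)>0.25$, which exceeds the bound (18) for the whole symmetric phase. Hence $T_d=T_\chi$. Just above $T_\chi$, $D$ is replaced by $A(0)=2/3$, which gives the stated ratio of slopes. This proves Result 2.

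The common peak does not mean that the system is deconfined just above it. Equation (21) gives $\Phi(T_\chi)\simeq0.018\,eBT_\chi/T_0^3\to0$. By Eq. (17), $\Phi$ reaches $1/2$ only at $T\simeq40.5\,T_0^3/eB$, far above $T_\chi$. This is an exactly solved instance of the mechanism discussed in Ref. [17].

Finally, we restore the current mass in the W model. We assume in addition that $\mathcal C(v)\le K(1+v)^{-2}$, which holds for the functions of Ref. [9].

**Result 3.** *Fix $m_0>0$ and $\xi>0$, and put $T=\xi m_0/\ln eB$. As $eB\to\infty$, $\Phi\to0$ for $\xi<1$ and $\Phi\to1$ for $\xi>1$, while $\sigma(T)/\sigma(0)\to1$ for every $\xi$. The field $\sigma$ melts only at temperatures that stay nonzero in this limit.*

For the proof, let $I(v)=\int_v^\infty\mathcal C$. Equation (7) gives $|g_k|\le I/B_f$. With $1-e^{-y}\le\sqrt y$, it also gives $|B_fg_0-I|\le K[eB(1+p^2)]^{-1/2}$. The Cauchy–Schwarz inequality and Eq. (15) give

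$$
B_f\sum_{k\ge1}\frac{|g_k|+|g_{k-1}|}{P_k^2}\le K\sqrt{\frac Q{eB}}\le\frac K{\sqrt{eB}\,(1+p^2)^{3/2}} .
$$

By Eq. (4), the logarithms in Eq. (3) then lower $\Omega$ by at most $K|S|+o(1)S^2$. So $S$ is bounded at the minimum. For bounded $S$, uniformly in $\phi$ and $T\le T_{\max}$,

$$
\Omega=\mathcal U+\Omega_0+\frac{S^2}{4G_s}-SY+O\big((eB)^{-1/2}\big),\qquad Y(\phi,T)=\frac{2m_0}\pi\int_p\frac{I(p^2)}{p^2+m_0^2}.\tag{24}
$$

Hence $S=2G_sY+o(1)$. The function $Y$ does not depend on $B$ and vanishes as $T\to\infty$ at $\phi=0$. It differs from its $T=0$ value by $O(T^2)$, because its integrand has an integrable second $\omega$ derivative. This proves the statements about $\sigma$.

By Eq. (5), $\Omega_0(\phi)-\Omega_0(0)$ lies between two positive multiples of $Z(1-\mathrm{Re}\,\Phi)$, where $Z=T\sum_{f,k}B_f\int dp_z\,e^{-\varepsilon_k/T}$. At $T=\xi m_0/\ln eB$, we have $Z=(eB)^{1-1/\xi}$ up to logarithms.

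For $\xi<1$, all $\phi$ dependence other than $TT_0^3V$ is $o(T)$, and so $\Phi\to0$. For $\xi>1$, or at fixed $T$, $Z$ diverges. The other terms are bounded below, and bounded above at any fixed $\phi$ with $H>0$, and so $\Phi\to1$. This proves Result 3.

Table I collects the three results.

| Model | Chiral transition | Temperature | Polyakov loop |
|---|---|---|---|
| R, $m_0\ge0$ | first order | rises, Eq. (8) | jumps at $T_\chi$ |
| W, $m_0=0$ | second order | falls to zero, Eq. (12) | slope peaks exactly at $T_\chi$ |
| W, $m_0>0$ | smooth limiting profile | stays nonzero | rises at $m_0/\ln eB$ |

TABLE I. Behavior of the nonlocal PNJL model at large $eB$.

These are statements about the homogeneous mean field model, and the proofs give no numerical value for the field at which the asymptotic regime begins. The value $\Phi=-1/3$ in the R model should be regarded as an artifact. Covariant distribution functions are known to cause unphysical thermodynamics, which the Polyakov-loop potential normally suppresses [20]. At large field the LLL outweighs that potential.

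The coincidence found in Ref. [6] is thus exact at arbitrarily strong field, and it extends to the Wilson-line model in the chiral limit. It holds in two models with opposite trends of $T_\chi$ and different orders of the transition, so it cannot by itself select a nonlocal interaction. A comparison with LQCD should also use the order of the transition and the size of $\Phi$ at $T_\chi$. The data at $9\ \mathrm{GeV}^2$ show a first-order transition together with a falling temperature [3], and none of the limits in Table I has both properties.

**References**

[1] G. S. Bali *et al.*, JHEP **02** (2012) 044.

[2] G. Endrődi, JHEP **07** (2015) 173.

[3] M. D'Elia, L. Maio, F. Sanfilippo, and A. Stanzione, Phys. Rev. D **105**, 034511 (2022).

[4] A. J. Mizher, M. N. Chernodub, and E. S. Fraga, Phys. Rev. D **82**, 105016 (2010).

[5] R. Gatto and M. Ruggieri, Phys. Rev. D **83**, 034016 (2011).

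[6] K. Kashiwa, Phys. Rev. D **83**, 117901 (2011), arXiv:1104.5167.

[7] T. Hell, S. Rößner, M. Cristoforetti, and W. Weise, Phys. Rev. D **79**, 014022 (2009).

[8] V. P. Pagura, D. Gómez Dumm, S. Noguera, and N. N. Scoccola, Phys. Rev. D **95**, 034013 (2017).

[9] D. Gómez Dumm, M. F. Izzo Villafañe, S. Noguera, V. P. Pagura, and N. N. Scoccola, Phys. Rev. D **96**, 114012 (2017).

[10] J. P. Carlomagno, S. A. Ferraris, D. Gómez Dumm, and A. G. Grunfeld, arXiv:2305.15540.

[11] Y. Qiu, Z. Liu, D. She, and D. Hou, arXiv:2612.43519.

[12] V. P. Gusynin, V. A. Miransky, and I. A. Shovkovy, Nucl. Phys. B **462**, 249 (1996).

[13] T. Kojo and N. Su, arXiv:1211.7318.

[14] E. Megías, E. Ruiz Arriola, and L. L. Salcedo, Phys. Rev. D **74**, 065005 (2006).

[15] J. Braun and A. Janot, arXiv:1102.4841.

[16] P. M. Lo, M. Szymański, C. Sasaki, and K. Redlich, arXiv:2004.04138.

[17] K. Fukushima, arXiv:hep-ph/0209311.

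[18] A. Barducci, R. Casalbuoni, G. Pettini, and R. Gatto, Phys. Lett. B **301**, 95 (1993).

[19] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Theorem 1.5.6.

[20] S. Benić, D. Blaschke, and M. Buballa, arXiv:1206.6582.
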